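\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\title{Gelfand models beyond the involutory reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli and Fulci decomposed a Gelfand model of the group $G(r,p,q,n)$ according to the projective Robinson-Schensted correspondence, assuming $\GCD(p,n)\le2$. We construct a model with such a decomposition for every $G(r,p,q,n)$, which is theirs when $\GCD(p,n)\le 2$. Their model is monomial, and we determine exactly when this feature can be kept. The group $G(r,p,n)$ has a monomial Gelfand model if and only if $\GCD(p,n)$ has no divisor $e$ with $3\le e\le n/5$. The same criterion holds for $G(r,p,q,n)$, with one explicit correction.
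\end{abstract}
\maketitle

\section{Introduction}

A Gelfand model of a finite group is a complex representation in which every irreducible representation occurs exactly once. The notion goes back to \cite{BGG}. The best known examples are \emph{monomial}: the group permutes a basis up to scalars or, equivalently, the model is a sum of representations induced from linear characters. For the symmetric group such a basis is indexed by the involutions \cite{IRS,APR}.

The projective reflection groups $G=G(r,p,q,n)$ of \cite{Ca1} are the quotients of the complex reflection groups $G(r,p,n)$ by their scalar subgroups. When $\GCD(p,n)\le2$, Caselli \cite{Ca2} constructed a monomial Gelfand model of $G$ on the absolute involutions of the dual group $G^*$. Each $S_n$-conjugacy class $c$ of absolute involutions spans a submodule $M(c)$. The main theorem of Caselli and Fulci \cite{CF2}, which builds on \cite{CF1}, states that
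\begin{equation}\label{old}
M(c)\cong\bigoplus_{[\lambda]\in\Sh(c)}\rho^{\iota(c)}_{[\lambda]}.
\end{equation}
Here $\Sh(c)$ is the set of Robinson-Schensted shapes of the elements of $c$, and $\iota(c)$ is $0$ for symmetric classes and $1$ for antisymmetric ones.

Other standard constructions also stop at small values of $\GCD(p,n)$. For $n\ge3$, the group $G(r,p,n)$ has a generalized involution model only if $\GCD(p,n)=1$ \cite{Ma}; see \cite{CM} for the projective groups. Garge and Mishra \cite{GM} recently showed that the same condition is necessary for the polynomial model to be a Gelfand model. For Coxeter groups, models with quasiparabolic stabilizers are classified in \cite{Zh}. Each of these results concerns models of a prescribed form. They do not decide whether $G$ has any monomial model.

We remove the hypothesis on $\GCD(p,n)$ in two steps. First we construct, for every $G$, a Gelfand model which is a direct sum of modules $M^k(c)$, with $0\le k<\GCD(p,n)$ and $c$ a class of absolute involutions, such that
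\[
M^k(c)\cong\bigoplus_{[\lambda]\in\Sh(c),\ e(k)\mid m_p(\lambda)}\rho^k_{[\lambda]}.
\]
Here $e(k)$ is an explicit divisor of $\GCD(p,n)$, and $m_p(\lambda)$ is the order of the cyclic symmetry of $\lambda$. For $\GCD(p,n)\le2$ this is Caselli's model, and we obtain a short proof of \eqref{old}.

The additional summands are cut out of monomial modules by linear equations, so one would like to replace them by monomial ones. The second step, which takes most of the paper, shows that this is usually impossible. We prove that \emph{$G$ has a monomial Gelfand model if and only if $\GCD(p,n)$ has no divisor $e$ with $3\le e\le n/5$}, where multiples of $4$ are disregarded if $r\equiv p\equiv q\equiv n\equiv4\pmod 8$. No condition is imposed on the inducing subgroups or characters. Whenever a monomial model exists, all our modules $M^k(c)$ are monomial. The proof uses neither the classification of finite simple groups nor that of multiplicity-free induced characters \cite{Tu}.

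The paper is arranged as follows. Section \ref{not} fixes a realization of the irreducible representations, and Section \ref{model} constructs and decomposes the model. Section \ref{outline} reduces the nonexistence of monomial models to a theorem on the groups $S_m\wr\ZZ_e$. This theorem is proved in Sections \ref{sub}, \ref{alt} and \ref{small}. Section \ref{last} contains the classification.

\section{Notation and prerequisites}\label{not}

Let $[n]=\{1,\dots,n\}$, $\ZZ_r=\ZZ/r\ZZ$ and $\zeta_r=\exp(2\pi i/r)$. An element $g$ of the group $G(r,n)$ is a matrix sending the $x$-th coordinate vector to $\zeta_r^{z_x(g)}$ times the $|g|(x)$-th one, where $|g|\in S_n$ and $z_x(g)\in\ZZ_r$. We call $z_x(g)$ the \emph{color} of $x$, and $z(g)=\sum_xz_x(g)$ the color of $g$. Fix divisors $p,q$ of $r$ with $pq\mid rn$. The subgroup $G(r,p,n)$ is defined by $z(g)\equiv0\pmod p$, and it contains the scalar group $C_q$ of order $q$. Throughout,
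\[
G=G(r,p,q,n)=G(r,p,n)/C_q,\qquad G^*=G(r,q,p,n),\qquad d=\GCD(p,n).
\]

Let $\Fer(r,q,1,n)$ be the set of tuples of partitions $\lambda=(\lambda^{(i)})_{i\in\ZZ_r}$ with $n$ boxes in all and $\sum_i i|\lambda^{(i)}|\equiv0\pmod q$. A cyclic group of order $p$ acts on it by shifting the indices by $r/p$. We write $[\lambda]$ for the orbit of $\lambda$, and $\Fer(r,q,p,n)$ for the set of orbits. The order $m_p(\lambda)$ of the stabilizer of $\lambda$ divides $d$.

It is convenient to describe representations by their weight spaces, as in \cite{MS}. Let $S^\nu$ be the Specht module of a partition $\nu$. For a set $X$ with $|\nu|$ elements put $S^\nu(X)=\mathbb C[\mathrm{Bij}([|\nu|],X)]\otimes_{S_{|\nu|}}S^\nu$, so that bijections of sets induce isomorphisms. The irreducible $G(r,n)$-module indexed by $\lambda$ is
\[
V_\lambda=\bigoplus_{w}\ \bigotimes_{i\in\ZZ_r}S^{\lambda^{(i)}}(w^{-1}(i)),
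\]
where $w:[n]\to\ZZ_r$ takes each value $i$ exactly $|\lambda^{(i)}|$ times. On the summand $w$, an element $g$ acts by transport along $|g|$, multiplied by $\zeta_r^{\sum_xz_x(g)w(x)}$. Tensoring with $g\mapsto\zeta_r^{z(g)}$ shifts $\lambda$ by one step. By Clifford theory, $V_\lambda$ restricts to a sum of $m_p(\lambda)$ distinct irreducible $G$-modules. These depend only on $[\lambda]$, and each irreducible $G$-module comes from exactly one $[\lambda]\in\Fer(r,q,p,n)$; see \cite[\S6]{Ca1}.

We label the constituents by means of an associator, following Stembridge \cite{St}. Let $V_{[\lambda]}=\bigoplus_{\mu\in[\lambda]}V_\mu$. Let $Z$ be the operator on $V_{[\lambda]}$ which replaces $w$ by $w-r/p$ and is the identity on each tensor factor. Then
\begin{equation}\label{comm}
Z^p=1,\qquad gZ=\zeta_p^{-z(g)}Zg\quad\text{for }g\in G(r,n).
\end{equation}
We define $\rho^k_{[\lambda]}$ to be the $\zeta_p^k$-eigenspace of $Z$ in $V_{[\lambda]}$. It is a $G$-module.

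\begin{lem}\label{irr}
As $k$ runs through a complete residue system modulo $m_p(\lambda)$, the modules $\rho^k_{[\lambda]}$ are the irreducible constituents of the $G$-module $V_\lambda$, each taken once.
\end{lem}
\begin{proof}
Let $h=m_p(\lambda)$. The operator $Z$ permutes the $p/h$ summands of $V_{[\lambda]}$ cyclically. So the projection to $V_\lambda$ identifies $\rho^k_{[\lambda]}$ with the $\zeta_h^k$-eigenspace of $Z^{p/h}$ in $V_\lambda$. By \eqref{comm}, an element of color $1$ permutes these $h$ eigenspaces cyclically. Hence they are all nonzero, and so they are the $h$ constituents.
\end{proof}

\begin{lem}\label{proj}
Let $V$ be a monomial $H$-module, and let $\theta$ be a linear character of a normal abelian subgroup $\mathcal D$ of $H$. Then the $\theta$-eigenspace of $V$ is a monomial module for the stabilizer of $\theta$ in $H$.
\end{lem}
\begin{proof}
Write $V$ as a direct sum of lines permuted by $H$, and apply the projector $|\mathcal D|^{-1}\sum_{x\in\mathcal D}\theta(x)^{-1}x$. Lines in one $\mathcal D$-orbit have the same image, and the images coming from different orbits are independent. Thus the nonzero images decompose the eigenspace. The stabilizer commutes with the projector, so it permutes them.
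\end{proof}

\section{The model and its decomposition}\label{model}

An element $v\in G^*$ is an \emph{absolute involution} if $v\bar v=1$. This means that its lifts to $G(r,n)$ are symmetric matrices, or that $p$ is even and they are antisymmetric \cite[Lemma 4.2]{Ca2}. For a lift $u$, let $\lambda^{(i)}$ be the Robinson-Schensted shape of the word formed by the values $|u|(x)$ at the positions $x$ of color $i$. Then $\Sh(v)=[\lambda]$ is the shape of $v$ under the projective Robinson-Schensted correspondence.

Let $c$ be an $S_n$-conjugacy class of absolute involutions in $G^*$, and let $\Sh(c)=\{\Sh(v):v\in c\}$. Let $\widetilde M(c)$ have a basis $C_u$ indexed by all lifts $u$ of elements of $c$. For $g\in G(r,n)$ put
\[
gC_u=\zeta_r^{\langle g,u\rangle}\,\sg(g,u)\,C_{|g|u|g|^{-1}},\qquad ZC_u=C_{\zeta_p^{-1}u}.
\]
Here $\langle g,u\rangle=\sum_xz_x(g)z_x(u)$. If $u$ is antisymmetric then $\sg(g,u)=1$. If $u$ is symmetric then $\sg(g,u)$ is $-1$ raised to the number of $2$-cycles of $|u|$ which are inversions of $|g|$.

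\begin{prop}\label{lift}
There is an isomorphism of $G(r,n)$-modules
\[
\widetilde M(c)\cong\bigoplus_{[\lambda]\in\Sh(c)}V_{[\lambda]}
\]
which commutes with $Z$. The sets $\Sh(c)$, for $c$ symmetric, partition $\Fer(r,q,p,n)$. If $p$ is even, the sets $\Sh(c)$, for $c$ antisymmetric, partition the set of those $[\lambda]$ with $m_p(\lambda)$ even.
\end{prop}
\begin{proof}
Let $\mathcal I_f(X)$ be spanned by the involutions of a set $X$ with $f$ fixed points and with oriented $2$-cycles, where reversing one orientation changes the sign. By \cite{IRS},
\begin{equation}\label{irs}
\mathcal I_f(X)\cong\bigoplus_\nu S^\nu(X),
\end{equation}
summed over the partitions of $|X|$ with $f$ columns of odd length. We fix \eqref{irs} for $X=[h]$, for all $h$, and transport it to other sets. It then commutes with all bijections.

Next, give each $S^\nu$ an invariant nondegenerate symmetric bilinear form, and let $(\xi^\nu_j)_j$ be an orthonormal basis of $S^\nu(X)$. If $|X|=|Y|$, Wedderburn's theorem gives an isomorphism
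\begin{equation}\label{wed}
\mathbb C[\mathrm{Bij}(X,Y)]\cong\bigoplus_{\nu\vdash|X|}S^\nu(X)\otimes S^\nu(Y),\qquad
\beta\mapsto\sum_{\nu,j}\xi^\nu_j\otimes\beta\xi^\nu_j .
\end{equation}
It commutes with bijections, and inverting $\beta$ exchanges the two tensor factors.

Given $u$, let $w(x)=z_x(u)$ and $X_i=w^{-1}(i)$. A symmetric $u$ amounts to $w$ together with an involution of each $X_i$. If we orient the $2$-cycles increasingly, $\sg(g,u)$ is the sign produced by transport along $|g|$. An antisymmetric $u$ amounts to $w$ together with mutually inverse bijections between $X_i$ and $X_{i+r/2}$. Apply \eqref{irs} to each $X_i$ in the first case, and \eqref{wed} to each pair $\{X_i,X_{i+r/2}\}$ in the second; the order within a pair is irrelevant. This identifies $\widetilde M(c)$ with a sum of modules $V_\lambda$. The identification commutes with $Z$, because on both sides $Z$ only renames the colors.

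A symmetric $S_n$-class in $G(r,n)$ is determined by the numbers $|X_i|$ and the numbers $f_i$ of fixed points in $X_i$. It yields all $\lambda$ such that $\lambda^{(i)}$ has $|X_i|$ boxes and $f_i$ odd columns. These are exactly the shapes of its elements, since the shape of an involution has as many odd columns as the involution has fixed points \cite{Sch}. An antisymmetric class is determined by the numbers $|X_i|$. It yields all $\lambda$ with $\lambda^{(i)}=\lambda^{(i+r/2)}\vdash|X_i|$. These are again the shapes of its elements, since inverse permutations have the same shape. Finally, the lifts of $c$ form one orbit of such classes under $C_p$. All the assertions follow.
\end{proof}

For $0\le k<d$ we define a divisor $e(k)$ of $d$. For each prime $\ell\mid d$, reduce $k$ modulo the largest power of $\ell$ dividing $d$, and take the least power of $\ell$ (possibly $1$) which exceeds the remainder. Let $e(k)$ be the product of these powers. By the Chinese remainder theorem,
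\begin{equation}\label{crt}
\{k: e(k)\mid h\}\text{ is a complete residue system modulo $h$, for each $h\mid d$.}
\end{equation}

\begin{defn}
Let $\mathcal C_k$ be the set of symmetric classes if $e(k)$ is odd, and the set of antisymmetric classes if $e(k)$ is even. For $c\in\mathcal C_k$, let $M^k(c)$ consist of the vectors $x\in\widetilde M(c)$ such that
\begin{itemize}
\item $Zx=\zeta_p^kx$;
\item $\Sigma x=0$ for every conjugacy class sum $\Sigma$ of $G(r,n)$ whose color is not divisible by $e(k)$.
\end{itemize}
\end{defn}

\begin{thm}\label{decomp}
For every $G=G(r,p,q,n)$ we have
\[
M^k(c)\cong\bigoplus_{[\lambda]\in\Sh(c),\ e(k)\mid m_p(\lambda)}\rho^k_{[\lambda]},
\]
and $M=\bigoplus_{k=0}^{d-1}\bigoplus_{c\in\mathcal C_k}M^k(c)$ is a Gelfand model of $G$. If $e(k)\le2$, then $M^k(c)$ has a basis $(D_v)_{v\in c}$ such that
\begin{equation}\label{action}
gD_v=\zeta_r^{\langle g,u\rangle+k\left(z_1(u)-z_{|g|^{-1}(1)}(u)\right)}\sg(g,u)\,D_{|g|v|g|^{-1}}
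\end{equation}
for $g\in G(r,p,n)$ and any lift $u$ of $v$.
\end{thm}
\begin{proof}
A class sum annihilates $V_\lambda$ if and only if the character of $V_\lambda$ vanishes on the class, and otherwise it acts invertibly. The character vanishes at all elements of color not divisible by $e$ if and only if it is unchanged by multiplication by $g\mapsto\zeta_e^{z(g)}$. For $e\mid p$ this says that $e\mid m_p(\lambda)$. So the first assertion follows from Proposition \ref{lift}.

By the same proposition, $\rho^k_{[\lambda]}$ appears in the resulting decomposition of $M$ once for each $k$ with $e(k)\mid m_p(\lambda)$. By \eqref{crt} and Lemma \ref{irr}, $M$ is a Gelfand model.

If $e(k)\le2$, then $e(k)\mid m_p(\lambda)$ for all $[\lambda]\in\Sh(c)$, so $M^k(c)$ is the whole eigenspace of $Z$. A basis is given by $D_v=\sum_u\zeta_r^{kz_1(u)}C_u$, where $u$ runs over the lifts of $v$. For $g\in G(r,p,n)$ the scalar $\zeta_r^{\langle g,u\rangle}$ is independent of the lift. Since $z_1(|g|u|g|^{-1})=z_{|g|^{-1}(1)}(u)$, we obtain \eqref{action}.
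\end{proof}

For $d\le2$, formula \eqref{action} is the action defined in \cite{Ca2}, and Theorem \ref{decomp} is \eqref{old}.

\begin{exa}
Let $G=G(3,3,9)$, so that $e(0)=1$ and $e(1)=e(2)=3$. Let $c$ be the symmetric class with one fixed point and one $2$-cycle of each color. With $\alpha=(2,1)$ and $\beta=(1,1,1)$ we have
\[
M^0(c)\cong\rho^0_{[\alpha,\alpha,\alpha]}\oplus\rho^0_{[\alpha,\alpha,\beta]}\oplus\rho^0_{[\alpha,\beta,\beta]}\oplus\rho^0_{[\beta,\beta,\beta]},
\]
while $M^k(c)\cong\rho^k_{[\alpha,\alpha,\alpha]}\oplus\rho^k_{[\beta,\beta,\beta]}$ for $k=1,2$.
\end{exa}

\section{An outline: the reduction to $S_m\wr\ZZ_e$}\label{outline}

Call $G$ \emph{special} if $r\equiv p\equiv q\equiv n\equiv4\pmod8$. Call $e$ \emph{admissible} if $e\ge3$, $e\mid d$ and, in case $G$ is special, $4\nmid e$.

\begin{lem}\label{red}
Let $e$ be admissible and equal to $4$ or to an odd prime, and let $m=n/e$. If $G$ has a monomial Gelfand model, then so does $S_m\wr\ZZ_e$.
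\end{lem}
\begin{proof}
Write $G=\mathcal D\rtimes S_n$, where $\mathcal D$ is the diagonal subgroup. The characters of $\mathcal D$ are given by the maps $w:[n]\to\ZZ_r$ with $\sum_xw(x)\equiv0\pmod q$, taken modulo the constant $r/p$. Let $w$ take each of the values $i_0+jr/e$, for $0\le j<e$, exactly $m$ times. Then
\[
\sum_xw(x)=ni_0+mr(e-1)/2.
\]
This is divisible by $q$ for $i_0=0$, unless $e=4$ and both $m$ and $r/q$ are odd. In that case $8\mid r$, as otherwise $G$ would be special, and we take $i_0=r/8$.

The stabilizer of this character in $S_n$ is $S_m\wr\ZZ_e$. By the Wigner-Mackey description of the irreducible representations of $\mathcal D\rtimes S_n$, the corresponding eigenspace in a Gelfand model of $G$ is a Gelfand model of $S_m\wr\ZZ_e$. Now apply Lemma \ref{proj}.
\end{proof}

\begin{thm}\label{wreath}
If $m\ge5$ and $e$ is $4$ or an odd prime, then $S_m\wr\ZZ_e$ has no monomial Gelfand model.
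\end{thm}

Until the end of Section \ref{small} we suppose that such a model exists. Put $K=S_m$ and $N=K^{\ZZ_e}$, and write $\odot$ for the external product. If $\Phi$ is a character of $K^I$ and $a=(a_i)_{i\in I}$ is a tuple of partitions of $m$, let $\Phi[a]$ be the multiplicity of $\bigodot_i\chi^{a_i}$ in $\Phi$. We say that $\Phi$ \emph{contains} $a$ if $\Phi[a]>0$.

Let $T$ be the character of the model restricted to $N$. By Clifford theory, $T[a]$ is the number of rotations fixing $a$. Explicitly,
\begin{equation}\label{T}
T[a]=\begin{cases}1+(e-1)\,\mathbf 1(a\text{ is constant})&\text{if $e$ is prime},\\
1+\mathbf 1(a_0=a_2,\ a_1=a_3)+2\cdot\mathbf 1(a\text{ is constant})&\text{if }e=4.\end{cases}
\end{equation}
In particular:
\begin{equation}\label{star}
\text{if $a,a'$ differ in exactly one coordinate, then $T[a]=1$ or $T[a']=1$.}
\end{equation}
The $N$-orbits on the lines of the model write $T$ as a sum of characters $\Ind_H^N\psi$ with $\psi$ linear. We call these the \emph{pieces}. The rotations permute them.

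The subgroups $H$ are arbitrary, so we do not try to list them. Instead we use a prime $\ell>m/2$ to split each piece into products over blocks of coordinates. We then evaluate certain alternating sums of multiplicities. For $T$ one of these sums is negative, and this can only come from blocks with several coordinates. Such blocks make other sums too large.

\section{On the monomial characters of $S_m^e$}\label{sub}

Choose a prime $\ell$ with $m/2<\ell\le m$ as follows. Take $\ell=5$ for $m=5,6$, and $\ell=7$ for $7\le m\le10$. For $m\ge11$ there are at least two primes in this interval \cite{Ra}. At most one of them has the form $2^j-1$, and we take one which does not.

The elements of order $\ell$ in $K$ are the $\ell$-cycles, and $\ell^2\nmid|K|$. An element is \emph{singular} if its order is divisible by $\ell$. For any group $H$, let $H^\circ$ be the subgroup generated by the elements of order $\ell$. For $H\le N$ and $I\subseteq\ZZ_e$, let $H_I$ be the projection of $H$ to $K^I$.

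\begin{lem}\label{blocks}
To each $H\le N$ one can attach a set partition $\pi(H)$ of $\ZZ_e$, invariant under conjugation and compatible with rotations, with the following property. For every linear character $\psi$ of $H$, the character $\Ind_H^N\psi$ is a sum of products
\[
\bigodot_{I\in\pi(H)}\Ind_{H_I}^{K^I}\chi_I ,
\]
where $\chi_I$ is irreducible and each block $I$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $|I|=1$ and $H_I^\circ$ is not perfect;
\item[(b)] $H_I^\circ$ is perfect and contained in $\ker\chi_I$, and every element of order $\ell$ in $H_I$ has all its coordinates nontrivial.
\end{enumerate}
In case \textup{(b)}, $\ell^2\nmid|H_I|$, and $H_I^\circ\ne1$ if $|I|>1$.
\end{lem}
\begin{proof}
Let $\Lambda_i=H_{\{i\}}^\circ$. If $\Lambda_i\ne1$, each of its proper normal subgroups has order prime to $\ell$. So its quotient $\bar\Lambda_i$ by the largest such subgroup is simple of order divisible by $\ell$. This quotient is nonabelian exactly when $\Lambda_i$ is perfect.

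The image of $H^\circ$ in $\prod_i\bar\Lambda_i$ is a subdirect product of simple groups. By the lemmas of Goursat and Scott \cite[p.~328]{Sc}, it is the direct product of a group supported on the abelian coordinates and of full diagonal subgroups. The supports of the latter partition the nonabelian coordinates. These supports, together with singletons for all other coordinates, form $\pi(H)$. The added singletons satisfy (a), or satisfy (b) with $H_I^\circ=1$.

Let $Q$ be a Sylow $\ell$-subgroup of $H$. The product of its coordinate projections embeds in $\prod_i\bar\Lambda_i$, and the image of $Q$ is a product of Sylow subgroups of the direct factors above. Thus, if $I$ is the support of a diagonal, the projection $Q_I$ has order $\ell$, has all coordinates nontrivial, and is contained in $Q$. It is a Sylow subgroup of $H_I$. Hence $H_I^\circ$ is the normal closure of $Q_I$ in $H$, and in particular $H_I^\circ\le H$.

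The only composition factor of $H_I^\circ$ of order divisible by $\ell$ is nonabelian, so $H_I^\circ$ is perfect and $\psi$ is trivial on it. It is normal in $\widetilde H=\prod_IH_I$, so it lies in the kernel of $\Ind_H^{\widetilde H}\psi$. Decompose this character into irreducibles $\bigodot_I\chi_I$ and induce to $N$.
\end{proof}

We call these products the \emph{terms} of the piece, and the characters $\Ind_{H_I}^{K^I}\chi_I$ their \emph{factors}. Thus $T$ is the sum of all terms. By \eqref{star}, no factor has multiplicity at least $2$ at two tuples which differ in exactly one coordinate.

\begin{lem}\label{solv}
Let $L\le K$ with $L^\circ$ not perfect. Then either $L^\circ$ is generated by one $\ell$-cycle, or $\ell=7$ and $L^\circ=\AGL_1(8)$ acting on eight points.
\end{lem}
\begin{proof}
The group $L^\circ$ has a quotient of order $\ell$, so it has a normal $\ell$-complement. Any two $\ell$-cycles have overlapping supports, so $L^\circ$ is transitive on its support, of size $h<2\ell$ say. It is primitive, since an $\ell$-cycle acts trivially on a set of at most $h/2$ blocks. By Jordan's theorem \cite[Theorem 13.2]{Wi}, it is $(h-\ell+1)$-transitive.

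The pointwise stabilizer of the fixed points of an $\ell$-cycle is primitive of degree $\ell$. Its normal $\ell$-complement is intransitive, hence trivial. So $L^\circ$ is sharply $(h-\ell+1)$-transitive.

A finite sharply $j$-transitive group with $j\ge3$ is symmetric, alternating, $M_{11}$ or $M_{12}$, or contains a group $\mathrm{PSL}_2$ with index at most $2$ (Jordan and Zassenhaus; see \cite[\S7.6]{DM}). None of these has a quotient of order $\ell\ge5$. Hence $h\le\ell+1$. If $h=\ell$ we are in the first case. If $h=\ell+1$, then $L^\circ$ has a regular elementary abelian normal subgroup, so $\ell+1$ is a power of $2$. By our choice $\ell=7$, and $L^\circ=\AGL_1(8)$.
\end{proof}

We now define a set $\B$ of partitions of $m$ and signs $\epsilon:\B\to\{\pm1\}$.
\begin{itemize}
\item For $m\ge6$, let $\B$ consist of the partitions obtained by adding a rim hook of length $\ell$ to the row $(m-\ell)$. There is exactly one for each leg length $j=0,\dots,\ell-1$, and we give it the sign $(-1)^j$.
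\item For $m=5$, let $\B=\{(5),(4,1),(3,1,1)\}$, with signs $+,-,+$.
\end{itemize}
Put $b=|\B|$. Thus $b=\ell\ge5$ for $m\ge6$, and $b=3$ for $m=5$. In both cases $\sum_{\nu\in\B}\epsilon(\nu)=1$.

\begin{defn}
An array $A:\B^I\to\mathbb N$ is \emph{balanced} if there is an integer $t(A)\ge0$ such that
\[
\sum_{a_i\in\B}\epsilon(a_i)A[a]=t(A)\prod_{j\in I\setminus\{i\}}\epsilon(a_j)
\]
for every $i\in I$ and every choice of the $a_j\in\B$, $j\ne i$. For $|I|=1$ this just says that the sum is nonnegative.
\end{defn}

\begin{prop}\label{bal}
If $m\ge6$, the multiplicities of every factor form a balanced array on $\B^I$.
\end{prop}
\begin{proof}
Let $s=\sum_{\nu\in\B}\epsilon(\nu)\chi^\nu$. Fix an $\ell$-cycle $\gamma$, and let $S_{m-\ell}$ act on its fixed points. Each singular element of $K$ is conjugate to some $\gamma y$ with $y\in S_{m-\ell}$. By the Murnaghan-Nakayama rule, $s$ vanishes on nonsingular elements, and
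\begin{equation}\label{mn}
\chi^\nu(\gamma y)=\epsilon(\nu)\quad(\nu\in\B),\qquad s(\gamma y)=\ell .
\end{equation}
Consequently $\langle\Theta,s\rangle$ is the average of $\Theta(\gamma y)$ over $y$, for any class function $\Theta$.

We first show that, for $L\le K^I$ and a character $\chi$ of $L$,
\begin{equation}\label{pos}
L^\circ\le\ker\chi\quad\Longrightarrow\quad\langle\Ind_L^{K^I}\chi,s^{\odot I}\rangle\ge0 .
\end{equation}
This is the usual fixed point argument for $\ell$-permutation modules, as in \cite{Br}. Let $u=(\gamma,\dots,\gamma)$ and $y\in S_{m-\ell}^I$. These elements commute and have coprime orders, so $uy$ fixes a coset of $L$ if and only if both $u$ and $y$ do. Moreover, $u$ acts trivially on each summand of the induced module indexed by a coset that it fixes. So $y\mapsto(\Ind\chi)(uy)$ is the character of $S_{m-\ell}^I$ on the sum of these summands. Its average is nonnegative, which proves \eqref{pos}.

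Let $A$ be a factor of kind (b). It vanishes on elements having both singular and nonsingular coordinates. Therefore \eqref{mn} gives
\[
\Big\langle A,\ s\odot\bigodot_{j\ne i}\chi^{a_j}\Big\rangle=\ell^{1-|I|}\langle A,s^{\odot I}\rangle\prod_{j\ne i}\epsilon(a_j),
\]
where $s$ occupies the coordinate $i$. The left side is an integer, so $A$ is balanced by \eqref{pos}.

Let $A$ be a factor of kind (a), and put $L=H_I$. We need $\langle A,s\rangle\ge0$. Let $h$ be the size of the support of $L^\circ$, and let $F$ be the normalizer of $L^\circ$ in $S_h$. By Lemma \ref{solv}, $F$ is $\AGL_1(\ell)$ or $\mathrm{A\Gamma L}_1(8)$. Since $L\le F\times S_{m-h}$, the character $A$ is a sum of characters $\Ind_{F\times S_{m-h}}^K(\alpha\odot\chi^\kappa)$ with $\alpha$ irreducible. There are three possibilities for $\alpha$.
\begin{enumerate}
\item It is trivial on $L^\circ$. Then \eqref{pos} applies.
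\item We have $h=8$ and $\alpha(1)=7$. Then $\alpha$ vanishes on singular elements, and the contribution to $\langle A,s\rangle$ is zero.
\item It is induced from a nontrivial linear character $\theta$ of $L^\circ$.
\end{enumerate}

We show that (3) contradicts \eqref{star}. If $m=6$, the character $\chi^{(4,2)}$ has degree $9$ and value $-1$ on $5$-cycles. So it occurs twice in $\Ind_{L^\circ}^{S_6}\theta$, and so does its conjugate. This is the required contradiction.

If $m\ge7$, we find a partition $\nu$, different from its conjugate $\nu'$, which occurs at least twice in $\Ind_{L^\circ}^{S_h}\theta$. For $h=\ell$ take $\nu=(\ell-2,2)$. Its character has degree $\ell(\ell-3)/2$ and vanishes on $\ell$-cycles, so the multiplicity is $(\ell-3)/2\ge2$. For $h=8$ take $\nu=(4,2,2)$. Its character has degree $56$, value $8$ on the seven translations and value $0$ on $7$-cycles, so the multiplicity is $(56+7\cdot8)/56=2$. As $L^\circ$ consists of even permutations, $\nu'$ has the same multiplicity as $\nu$. By the Littlewood-Richardson rule, the distinct partitions $\nu+\kappa$ and $\nu'+\kappa$ (rowwise sums) both occur at least twice in $A$. This contradicts \eqref{star}.
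\end{proof}

For $m=5$ we abbreviate the hook $(5-j,1^j)$ to $j$, and its character to $\chi_j$. Put $\Delta=\sum_{\nu\vdash5}\chi^\nu\odot\chi^\nu$ and $\Delta'=\sum_{\nu\vdash5}\chi^\nu\odot\chi^{\nu'}$.

\begin{prop}\label{five}
Let $m=5$. Every factor $A$ with one coordinate satisfies
\begin{equation}\label{rule}
A[1]\le A[0]+A[2],\qquad A[3]\le A[2]+A[4].
\end{equation}
Every other factor has two coordinates, and is $\Delta$, $\Delta'$ or $\Delta+\Delta'$.
\end{prop}
\begin{proof}
Let $|I|=1$. If $H_I$ contains $A_5$, we are in case (b), so $A$ involves only $\chi_0$ and $\chi_4$. Otherwise $H_I$ is intransitive or lies in a copy of $\AGL_1(5)$. We claim that $\chi_0-\chi_1+\chi_2$ then restricts to a character of $H_I$. If $H_I$ is intransitive, $\chi_1$ restricts to $1+\omega$ for a character $\omega$. Since $\chi_2=\bigwedge^2\chi_1$, the restriction in question is $\bigwedge^2\omega$. On $\AGL_1(5)$ the character $\chi_1$ is irreducible, and its multiplicity in $\chi_2$ is $(24-4)/20=1$. This proves the claim. Frobenius reciprocity gives the first inequality, and multiplication by the sign gives the second.

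Let $|I|\ge2$. Then $H_I^\circ$ is a subdirect product of copies of $A_5$, of order not divisible by $25$. Since $\mathrm{Aut}(A_5)=S_5$, it is conjugate to the diagonal $A_5$, whose normalizer is the diagonal $S_5$. Thus $A$ is induced from the diagonal $S_5$ by the trivial character, the sign, or their sum. For $|I|=2$ this is the assertion.

The square $\chi_2^2$ contains both $\chi^{(3,2)}$ and $\chi^{(2,2,1)}$ with multiplicity $(180+60)/120=2$. So for $|I|\ge3$ we would have $A[2,2,\nu,0,\dots,0]\ge2$ for both $\nu=(3,2)$ and $\nu=(2,2,1)$, against \eqref{star}.
\end{proof}

We expand the factors $\Delta+\Delta'$, so that only $\Delta$ and $\Delta'$ occur in the terms. On $\B^2$, the array of $\Delta$ is balanced, with $t=1$. The array of $\Delta'$ is the indicator of $(2,2)$, which is a product of two balanced arrays with one coordinate.

\section{The alternating sums}\label{alt}

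In this section we prove Theorem \ref{wreath} for $(m,e)\ne(5,3)$. By Section \ref{sub}, the restriction of each term $U$ to $\B^{\ZZ_e}$ is a product $\prod_IA_I$ of balanced arrays. The sets $I$, which we call the blocks of $U$, are those of $\pi(H)$, except that a pair carrying $\Delta'$ is split into two singletons.

Fix $\mu\in\B$ with $\epsilon(\mu)=-1$. For $J\subseteq\ZZ_e$ define
\[
E_J(U)=\sum_{a}U[a]\prod_{j\in J}\epsilon(a_j),
\]
summed over the $a\in\B^{\ZZ_e}$ with $a_i=\mu$ for all $i\notin J$. This is linear in $U$, and we write $E$ for $E_{\ZZ_e}$. The definition of a balanced array gives, for every term,
\begin{equation}\label{E}
E_J(U)=\prod_{I\cap J=\emptyset}A_I[\mu,\dots,\mu]\ \prod_{I\cap J\ne\emptyset}(-1)^{|I\setminus J|}\,b^{|I\cap J|-1}\,t(A_I).
\end{equation}
In particular $E(U)=\prod_Ib^{|I|-1}t(A_I)\ge0$.

\begin{lem}\label{prime}
If $e$ is an odd prime, then $e=3$ and $m=5$.
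\end{lem}
\begin{proof}
By \eqref{T} we have $E(T)=e$, and $E_J(T)=1+(e-1)(-1)^{|J|}$ for $J\ne\ZZ_e$.

\emph{Step 1: a term $U$ with $E(U)>0$ has only singleton blocks.} Suppose not, and let $U$ belong to the piece $\Ind_H^N\psi$. Then $E(U)\ge b$. If $\pi(H)$ has a single block, then $m\ge6$ and $E(U)\ge b^{e-1}>e$. Otherwise $\pi(H)$ has $e$ distinct rotations, since $e$ is prime. So the piece has $e$ distinct rotations, each contributing at least $b$ to $E(T)$. Both cases contradict $E(T)=e$.

\emph{Step 2: $E_J(U)\ge0$ for all terms $U$ if $|J|=e-1$.} Let $j$ be the missing coordinate. If $\{j\}$ is a block, this is clear from \eqref{E}. Otherwise $E_J(U)=-E(U)/b$, which is zero by Step 1.

\emph{Step 3.} Let $J=\ZZ_e\setminus\{i,j\}$ with $i\ne j$, so that $E_J(T)=2-e$. By \eqref{E}, a term has $E_J(U)<0$ only if exactly one of $i,j$ lies in a block meeting $J$. If this one is $i$, then $E_{J\cup\{i\}}(U)=-bE_J(U)$. By Step 2, the numbers $E_{J\cup\{i\}}(U)$ are nonnegative for all terms, and their sum is $e$. So the terms in question contribute at least $-\lfloor e/b\rfloor$ to $E_J(T)$. The same holds with $j$ in place of $i$. Hence
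\[
e-2\le2\lfloor e/b\rfloor .
\]
For odd integers $e,b\ge3$ this forces $e=b=3$, and $b=3$ means $m=5$.
\end{proof}

\begin{lem}
The case $e=4$ is impossible.
\end{lem}
\begin{proof}
For $j\in\ZZ_4$ and $\nu\in\B$, let $F_{j,\nu}(U)=\sum_aU[a]\prod_{i\ne j}\epsilon(a_i)$, summed over the $a\in\B^{\ZZ_4}$ with $a_j=\nu$. By \eqref{T},
\[
E(T)=(b+1)^2,\qquad F_{j,\nu}(T)=1+(b+2)\epsilon(\nu).
\]
For a term $U$ we have
\[
F_{j,\nu}(U)=\begin{cases}A_{\{j\}}[\nu]\prod_{I\ne\{j\}}b^{|I|-1}t(A_I)&\text{if $\{j\}$ is a block},\\
\epsilon(\nu)E(U)/b&\text{otherwise}.\end{cases}
\]
So if $\epsilon(\nu)=1$, then $F_{j,\mu}+F_{j,\nu}$ is nonnegative on every term and equals $2$ on $T$.

Suppose that $E(U)>0$ and that $U$ has both a singleton block $\{j\}$ and a larger block. Since $t(A_{\{j\}})>0$, we have $A_{\{j\}}[\nu]>0$ for some $\nu$ with $\epsilon(\nu)=1$. Then $F_{j,\mu}(U)+F_{j,\nu}(U)\ge b>2$, a contradiction.

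Hence a term with $F_{0,\mu}(U)<0$ has no singleton blocks, and for such a term $E(U)$ is a multiple of $b^2$. As $2b^2>(b+1)^2$, the sum of $E(U)$ over these terms is at most $b^2$. It follows that $F_{0,\mu}(T)\ge-b$. But $F_{0,\mu}(T)=-b-1$.
\end{proof}

\section{The group $S_5\wr\ZZ_3$}\label{small}

Let $m=5$ and $e=3$. Here we use all five hooks. By Proposition \ref{five}, each term is a $\Delta$-term, a $\Delta'$-term, or a \emph{box}, that is, a product of three factors with one coordinate. A piece containing a $\Delta$-term or a $\Delta'$-term has three distinct rotations, and we expand these into terms compatibly. By \eqref{T}, a nonconstant triple lies in exactly one term, and a constant triple has total multiplicity $3$.

Let $X$ be the set of hooks contained in the one-coordinate factor of some $\Delta$-term. If $x\in X$ and $a$ is any hook, the triple $(a,a,x)$ and its rotations are \emph{used up}: the $\Delta$-terms account for their whole multiplicity.

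The quantity $U[0,1,1]-U[1,1,1]+U[2,1,1]$ equals $-1$ for $U=T$. By \eqref{rule}, it is nonnegative on a term whose first coordinate forms a factor by itself. It is zero if the first coordinate belongs to a factor $\Delta'$. So it is negative on some $\Delta$-term, which gives $1\in X$. In the same way $U[4,3,3]-U[3,3,3]+U[2,3,3]$ gives $3\in X$. By \eqref{rule}, $X$ then contains $2$ or $4$.

A triple with distinct entries lies in no $\Delta$-term. We examine three such triples.

Let $U_1$ be the term containing $(1,2,3)$. It is a box, or a $\Delta'$-term pairing the outer coordinates. Its middle factor does not contain $1$, because $(1,1,3)$ is used up. If $U_1$ is a box, it contains neither $(2,2,3)$ nor $(1,2,2)$, so by \eqref{rule} it contains $(0,2,3)$ and $(0,2,4)$. If $U_1$ is a $\Delta'$-term, it contains $(2,2,2)$ and $(0,2,4)$.

Let $U_2$ be the term containing $(0,1,4)$. It too is a box, or a $\Delta'$-term pairing the outer coordinates. Its middle factor contains $1$, so $U_2\ne U_1$ and $U_2$ does not contain $(0,2,4)$. By \eqref{rule} it contains $(0,0,4)$. Therefore $4\notin X$, so $2\in X$ and $(2,2,2)$ is used up. Consequently $U_1$ is a box and contains $(0,2,3)$.

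Let $U_3$ be the term containing $(0,1,3)$. If it is a $\Delta'$-term, it pairs the last two coordinates. It then differs from $U_2$ and contains $(0,0,4)$, which is impossible. So $U_3$ is a box. It differs from $U_1$, since its middle factor contains $1$. By \eqref{rule} it contains $(0,0,3)$, which is used up, or $(0,2,3)$, which lies in $U_1$.

This contradiction completes the proof of Theorem \ref{wreath}.\qed

\section{The classification}\label{last}

We can now determine the range in which the decomposition of Theorem \ref{decomp} is realized by a monomial model.

\begin{thm}\label{main}
For every $G=G(r,p,q,n)$ the following are equivalent:
\begin{enumerate}
\item $G$ has a monomial Gelfand model;
\item all the modules $M^k(c)$ of Theorem \ref{decomp} are monomial;
\item $\GCD(p,n)$ has no divisor $e$ with $3\le e\le n/5$, where multiples of $4$ are disregarded if $r\equiv p\equiv q\equiv n\equiv4\pmod8$.
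\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{decomp}, (2) implies (1). If (3) fails, the least admissible $e$ satisfies $n/e\ge5$, and it is $4$ or an odd prime. Then (1) fails by Lemma \ref{red} and Theorem \ref{wreath}.

Assume (3), so that $n/e\le4$ for every admissible $e$. We first observe that if $4\mid m_p(\lambda)$, then
\[
\sum_{i=0}^{r-1}i|\lambda^{(i)}|=4\sum_{i=0}^{r/4-1}i|\lambda^{(i)}|+6\cdot\frac n4\cdot\frac r4 .
\]
For special $G$ this is congruent to $2$ modulo $4$, so it is not divisible by $q$. Hence, for any $G$ and any $[\lambda]\in\Fer(r,q,p,n)$, the number $m_p(\lambda)$ is admissible as soon as it is at least $3$.

If $e(k)\le2$, then $M^k(c)$ is monomial by \eqref{action}. If $e(k)\ge3$, let $\rho^k_{[\lambda]}$ be a constituent of $M^k(c)$. Then $m_p(\lambda)$ is admissible, so each $\lambda^{(i)}$ has at most $n/m_p(\lambda)\le4$ boxes. All irreducible representations of $S_j$ are monomial for $j\le4$. For each partition $\nu$ occurring in $\lambda$, fix a decomposition of $S^\nu$ into lines permuted by $S_{|\nu|}$. This decomposes every $S^\nu(X)$ into lines, compatibly with bijections. The tensor products of these lines are permuted by $G(r,p,n)\times\langle Z\rangle$ and decompose $V_{[\lambda]}$. By Lemma \ref{proj}, applied to $\langle Z\rangle$, the module $\rho^k_{[\lambda]}$ is monomial. This proves (2).
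\end{proof}

For example, $G(3,3,n)$ has a monomial Gelfand model if and only if $3\nmid n$ or $n\le12$. The group $G(4,4,n)$ has one if and only if $4\nmid n$ or $n\le16$.

Finally, by \cite[Theorem 4.5]{Ca2}, the dimension of a Gelfand model of $G$ equals the number of absolute involutions in $G^*$ exactly when $d\le2$, or $d=4$ and $G$ is special. In the second case $e(1)=2$ and $e(2)=e(3)=4$, so the proof above shows that $M^2(c)=M^3(c)=0$ for all $c$. Thus Caselli's action and formula \eqref{old} hold without change for this remaining family of involutory groups as well.

\end{document}
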